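# Geometric averaging of dyadic weights by Hölder's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pipher, Ward and Xiao proved that the geometric-arithmetic average of a family of dyadic $A_p$ or $RH_p$ weights is an $A_p$ or $RH_p$ weight. We give a short, self-contained proof that includes all endpoint cases. It uses no BMO theory, Haar expansions, maximal functions or factorization. For $1\le p<\infty$ it also bounds the $A_p$ constant of the average by $4^p$ times the geometric mean of the dyadic constants.

## 1. Introduction

### The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$. The letter $Q$ denotes an arbitrary arc, and $I,J$ denote dyadic intervals. The circle itself counts as dyadic. A weight is an integrable function that is positive almost everywhere. Write
$$
w(E)=\int_E w,\qquad \langle w\rangle_E=\frac{w(E)}{|E|},\qquad
\|w\|_{a,Q}=\langle w^a\rangle_Q^{1/a},\qquad
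\|w\|_{\infty,Q}=\operatorname*{ess\,sup}_Q w .
$$
For $0<a,b\le\infty$ put
$$
K_{a,b}(w;Q)=\|w\|_{a,Q}\,\|w^{-1}\|_{b,Q},\qquad K_{a,b}(w)=\sup_Q K_{a,b}(w;Q).
$$
With the conventions $1/0=\infty$ and $1/\infty=0$, the usual weight constants are
$$
\begin{aligned}
A_p(w)&=K_{1,\,1/(p-1)}(w) &&(1\le p<\infty),\\
A_\infty(w)&=\sup_Q\,\langle w\rangle_Q\exp\langle-\log w\rangle_Q,\\
RH_p(w)&=\sup_Q\,\|w\|_{p,Q}\,\langle w\rangle_Q^{-1} &&(1<p\le\infty).
\end{aligned}
$$
A superscript $d$ restricts the supremum to dyadic intervals. As in [PWX], there is one exception: $RH_p^d(w)$ is the larger of the dyadic supremum and the dyadic doubling constant $\sup\{w(I)/w(J): J\text{ is a half of }I\}$.

Throughout, $(\omega^t)_{t\in[0,1]}$ is a family of weights, jointly measurable in $(t,x)$, with
$$
\int_0^1\!\!\int_{\mathbb T}|\log\omega^t(x)|\,dx\,dt<\infty. \tag{1}
$$
Its geometric-arithmetic average is
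$$
\Omega(x)=\exp\int_0^1\log\omega^t(x+t)\,dt .
$$
By (1) and Fubini's theorem, $\log\Omega\in L^1(\mathbb T)$.

**Theorem A** ([PWX, Theorems 1 and 2]).

1. *If $1\le p\le\infty$ and $A_p^d(\omega^t)\le B$ for all $t$, then $A_p(\Omega)\le C(p,B)$.*
2. *If $1<p\le\infty$ and $RH_p^d(\omega^t)\le B$ for all $t$, then $RH_p(\Omega)\le C(p,B)$.*

### Earlier work

Garnett and Jones [GJ] showed that translation averages of dyadic BMO functions lie in BMO. Pipher and Ward [PW] gave another proof and treated the bidisc. Ward [W] showed that the analogue for arithmetic averages of weights is false. Theorem A and its polydisc version are due to Pipher, Ward and Xiao [PWX], and Chen, Li and Ward [CLW] extended the result to spaces of homogeneous type.

The classes $A_p$ and $RH_p$ are also intersections of two translated dyadic classes [LPW]. That result does not apply directly here, because each $\omega^t$ is controlled on only one grid.

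The simplest earlier proof of Theorem A that I know is the one in [PWX]. It has four stages:

- characterize five types of weight class by the oscillation of $\log w$;
- pass to dyadic BMO and, by the John–Nirenberg theorem, to a Carleson condition on Haar coefficients;
- split the Haar series into small and large scales, and import two estimates from [PW];
- prove one transfer lemma for exponential oscillation and another for $A_1$ and $RH_\infty$.

It also quotes the classical inclusion $RH_p^d\subset A_\infty^d$. For $1<p<\infty$, tracing its constants bounds $A_p(\Omega)$ by $4^pB^2$ times an exponential of the constants in the BMO estimates.

### What is new

We replace all four stages by one inequality.

**Theorem B.** *For all $0<a,b\le\infty$,*
$$
K_{a,b}(\Omega)\le 4^{1/a+1/b}\exp\int_0^1\log K^d_{a,b}(\omega^t)\,dt .
$$
*In particular, for $1\le p<\infty$,*
$$
A_p(\Omega)\le 4^p\exp\int_0^1\log A_p^d(\omega^t)\,dt. \tag{2}
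$$

The idea is to enlarge $Q+t$ to the smallest dyadic interval containing it, however large that may be. This costs a power of the ratio of the two lengths. The mean of this ratio over $t$ is unbounded as $|Q|\to0$. A geometric average, however, only involves the mean of its logarithm, which is at most $\log4$.

Inequality (2) gives Theorem A for $A_p$, $p<\infty$, with constant $4^pB$. The remaining cases follow from Theorem B with a small exponent $b$ (Section 3). Section 4 shows that the linear dependence and the logarithmic integrability condition in (2) are optimal, and it treats the polydisc.

To my knowledge, Theorem B and this proof of Theorem A are new. The tools are classical. Step 1 below is the continuous form of Hölder's inequality. Counting the translates of an arc that meet a grid point is the standard device of random dyadic grids, as in [GJ, PW]. The lemma in Section 3 is the dyadic form of a theorem of Muckenhoupt [M] and Coifman–Fefferman [CF]; see also [BO]. We prove all three, so no cited result is used in the argument.

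## 2. Proof of Theorem B

We first record Jensen's inequality in the form
$$
\langle w\rangle_Q^{-1}\le\exp\langle-\log w\rangle_Q\le\|w^{-1}\|_{b,Q}. \tag{3}
$$
Likewise $\|w\|_{a,Q}\ge\exp\langle\log w\rangle_Q$. Hence $K_{a,b}(w;Q)\ge1$, and the integral in Theorem B is defined in $[0,\infty]$.

Fix an arc $Q$, which we may take to be open.

**Step 1: Hölder's inequality.** Put $g_t(x)=\omega^t(x+t)$. We claim that
$$
\log\|\Omega\|_{a,Q}\le\int_0^1\log\|g_t\|_{a,Q}\,dt. \tag{4}
$$
The integrand is at least $\langle\log g_t\rangle_Q$, which is integrable by (1). So the right side is defined, and we may assume it is finite. Dividing each $g_t$ by $\|g_t\|_{a,Q}$ changes both sides by the same amount, so we may assume $\|g_t\|_{a,Q}=1$.

If $a<\infty$, convexity of the exponential gives $\Omega^a\le\int_0^1g_t^a\,dt$, and therefore $\langle\Omega^a\rangle_Q\le1$. If $a=\infty$, Fubini's theorem gives $\Omega\le1$ a.e. on $Q$. This proves (4).

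Adding the same inequality for $\Omega^{-1}$ and $g_t^{-1}$, with exponent $b$, gives
$$
\log K_{a,b}(\Omega;Q)\le\int_0^1\log K_{a,b}(\omega^t;Q+t)\,dt. \tag{5}
$$

**Step 2: enlarge the arc.** Let $I_t$ be the smallest dyadic interval containing $Q+t$. Enlarging the domain in both factors of $K_{a,b}$ gives
$$
K_{a,b}(\omega^t;Q+t)\le\Big(\frac{|I_t|}{|Q|}\Big)^{1/a+1/b}K^d_{a,b}(\omega^t). \tag{6}
$$

**Step 3: average the loss.** Write $|Q|=u2^{-n}$ with $n\ge0$ an integer and $\frac12<u\le1$. Then $|I_t|\ge2^{-n}$, so
$$
\log_2(2^n|I_t|)=\#\{k\in\{1,\dots,n\}: |I_t|>2^{-k}\}.
$$
If $|I_t|>2^{-k}$, then $Q+t$ contains one of the $2^k$ points $j2^{-k}$. This happens for a set of $t$ of measure at most $2^k|Q|$. Hence
$$
\int_0^1\log_2\frac{|I_t|}{|Q|}\,dt\le-\log_2u+\sum_{k=1}^n2^k|Q|\le 2u-\log_2u\le2. \tag{7}
$$
The last inequality holds because $2u-\log_2u$ is convex and equals $2$ at $u=\frac12$ and at $u=1$.

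Insert (6) into (5), use (7), and take the supremum over $Q$. This proves Theorem B. Inequality (2) is the case $a=1$, $b=1/(p-1)$. $\square$

## 3. Proof of Theorem A

For $A_\infty$ and $RH_p$ we need the classical fact that a small negative power of the weight is controlled.

**Lemma.** *Suppose that $A_\infty^d(w)\le B$, or that $RH_p^d(w)\le B$ with $1<p\le\infty$. Then $K^d_{1,\varepsilon}(w)\le C$, where $\varepsilon>0$ and $C$ depend only on $B$ and, in the second case, on $p$.*

*Proof.* We first find $\eta\in(0,\frac12]$ such that, for every dyadic $I$:

- (a) each half $J$ of $I$ satisfies $\langle w\rangle_J\ge\eta\langle w\rangle_I$;
- (b) if $E\subset I$ and $w(E)\le\eta\,w(I)$, then $|E|\le(1-\eta)|I|$.

In the $RH_p^d$ case take $\eta=(2B)^{-p'}$, where $1/p+1/p'=1$. Then (a) follows from dyadic doubling, and (b) follows from Hölder's inequality:
$$
\tfrac12w(I)\le w(I\setminus E)\le B\,\big(|I\setminus E|/|I|\big)^{1/p'}\,w(I).
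$$
In the $A^d_\infty$ case let $F\subset I$ be any set with $|F|=|I|/2$. Jensen's inequality on $F$ and on $I\setminus F$ gives
$$
\langle w\rangle_I^2\le B^2\exp\big(2\langle\log w\rangle_I\big)\le B^2\langle w\rangle_F\langle w\rangle_{I\setminus F}\le2B^2\langle w\rangle_F\langle w\rangle_I .
$$
Thus $w(F)\ge w(I)/(4B^2)$, and both (a) and (b) hold with $\eta=1/(5B^2)$.

Now call the maximal dyadic $J\subset I$ with $\langle w\rangle_J<\eta\langle w\rangle_I$ the *successors* of $I$. By maximality and (a), they satisfy $\langle w\rangle_J\ge\eta^2\langle w\rangle_I$. By (b), their total length is at most $(1-\eta)|I|$. By Lebesgue differentiation, $w\ge\eta\langle w\rangle_I$ a.e. on the rest of $I$.

Let $E_k$ be the union of the $k$th generation of successors, with $E_0=I$. Then $|E_k|\le(1-\eta)^k|I|$, and $w\ge\eta^{2k+1}\langle w\rangle_I$ a.e. on $E_k\setminus E_{k+1}$. Therefore
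$$
K_{1,\varepsilon}(w;I)^\varepsilon=\langle w\rangle_I^{\varepsilon}\langle w^{-\varepsilon}\rangle_I\le\sum_{k\ge0}\eta^{-(2k+1)\varepsilon}(1-\eta)^k .
$$
The series converges once $\varepsilon$ is so small that $\eta^{2\varepsilon}>1-\eta$. $\square$

*Proof of Theorem A.* For $A_p$ with $p<\infty$, inequality (2) gives $A_p(\Omega)\le4^pB$.

In the other cases the Lemma gives $K^d_{1,\varepsilon}(\omega^t)\le C$, with $\varepsilon$ and $C$ independent of $t$. For $A_\infty$, (3) and Theorem B give
$$
A_\infty(\Omega)\le K_{1,\varepsilon}(\Omega)\le4^{1+1/\varepsilon}C.
$$
For $RH_p$ we have $K^d_{p,\varepsilon}(\omega^t)\le B\,K^d_{1,\varepsilon}(\omega^t)\le BC$, so (3) and Theorem B give
$$
RH_p(\Omega)\le K_{p,\varepsilon}(\Omega)\le4^{1/p+1/\varepsilon}BC.
$$
In every case $K_{a,b}(\Omega;\mathbb T)$ is finite for some $a\ge1$, so $\Omega$ is integrable. $\square$

## 4. Complements

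Nothing in this section is needed for Theorem A.

### Optimality of (2)

*The exponent $1$ in the bound $4^pB$ cannot be lowered.* Given $w\in A_p$, take $\omega^t(x)=w(x-t)$. Then $\Omega=w$ and $A^d_p(\omega^t)\le A_p(w)$, while $A_p(w)$ can be arbitrarily large. We do not claim that the factor $4^p$ is best possible.

*Logarithmic integrability cannot be weakened.* By (2), for $p<\infty$ the uniform bound in Theorem A can be replaced by $\int_0^1\log A_p^d(\omega^t)\,dt<\infty$. Conversely, let $M:[0,1)\to(1,\infty)$ be any continuous function with $\int_0^1\log M=\infty$, and put $L(t)=\int_0^t\log M$. For $|x|\le\frac12$ define
$$
\omega^t(x+t)=\begin{cases}M(t),&2|x|<e^{-L(t)},\\ 1,&\text{otherwise.}\end{cases}
$$
Then $A_p^d(\omega^t)\le M(t)$, and the integral in (1) equals $\int_0^1L'e^{-L}\,dt=1$. But $\Omega(x)=1/(2|x|)$, which is not integrable.

### The polydisc

The same proof gives [PWX, Theorem 4]. Let $x,t\in\mathbb T^m$, and define all constants using rectangles and dyadic rectangles. Dyadic doubling with constant $B$ now means that replacing one side of a dyadic rectangle by its parent multiplies the mass by at most $B$. This follows from the version in which all sides are doubled at once.

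**Theorem C.** *For rectangles in $\mathbb T^m$, Theorem B holds with $4^m$ in place of $4$, and Theorem A holds with constants $C(p,B,m)$.*

*Proof.* Steps 1 and 2 are unchanged. The smallest dyadic rectangle containing $Q+t$ is the product of the smallest dyadic intervals containing its sides. So the integral in Step 3 is a sum of $m$ integrals, each bounded by (7). This proves the first assertion.

For the second, it suffices to prove the Lemma for rectangles, with the same $\varepsilon$ and with $C^m$ in place of $C$. We use induction on $m$. Write $w=w(x,y)$ with $x\in\mathbb T$ and $y\in\mathbb T^{m-1}$.

Apply the hypothesis to $I\times S$, and let the dyadic cube $S$ shrink to $y$. There are only countably many $I$, so Lebesgue differentiation shows that almost every slice $w(\cdot,y)$ satisfies the one-dimensional hypothesis with constant $B$.

Now fix a dyadic rectangle $I\times R$ and put $g(y)=\langle w(\cdot,y)\rangle_I$. The weight $g$ satisfies the hypothesis on $\mathbb T^{m-1}$ with constant $B$. Indeed, it inherits doubling, and for every dyadic rectangle $S$,
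$$
\langle g\rangle_S=\langle w\rangle_{I\times S},\qquad
\|g\|_{p,S}\le\|w\|_{p,I\times S},\qquad
\langle\log g\rangle_S\ge\langle\log w\rangle_{I\times S}.
$$
The Lemma gives $\|w(\cdot,y)^{-1}\|_{\varepsilon,I}\le C/g(y)$ for a.e. $y$. By the induction hypothesis applied to $g$,
$$
\|w^{-1}\|_{\varepsilon,I\times R}\le C\,\|g^{-1}\|_{\varepsilon,R}\le C^m\langle g\rangle_R^{-1}=C^m\langle w\rangle_{I\times R}^{-1}.\qquad\square
$$

### Two further variants noted in [PWX]

*Cubes in $\mathbb T^m$.* The side length of the smallest dyadic cube containing $Q+t$ is the largest of the $m$ one-dimensional lengths. Bounding a maximum of nonnegative logarithms by their sum gives Theorem B with $4^{m^2}$ in place of $4$.

In the Lemma, the two halves become the $N=2^m$ children of a cube. In the $A_\infty^d$ case, Jensen's inequality on $N$ sets of equal measure gives $w(F)\ge(NB)^{-N}w(I)$ whenever $|F|=|I|/N$, so $\eta=\frac12(NB)^{-N}$ works. The rest is unchanged.

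*Averaging over a set $E\subset[0,1]$ of positive measure.* For the integral $\int_E dt$, put $\omega^t=1$ when $t\notin E$. For the normalized integral $|E|^{-1}\int_E dt$, Steps 1 and 2 are unchanged and the integrand in (7) is nonnegative. So Theorem B holds with $4^{1/|E|}$ in place of $4$, and Theorem A follows as before.
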